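\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A wide-angle Zeeman lens for compact sources of cold sodium atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a source of cold sodium atoms in which one converging laser beam, focused between the oven and the trap, both slows the atoms and images the oven onto the trap. We analyze it with the classical two-level radiation force, for a trap centered 126~mm from the oven. In this model no conventional single-beam Zeeman slower of this or any greater length collects more than 0.15\% of the emitted atoms, whatever its field, spectrum and power. With ideal broadband light and a point oven the lens collects 11.8\%, using only the quadrupole field of a two-dimensional MOT. This is within 5\% of the upper bound for all radiation-pressure sources of the same size. With 22~W of single-frequency light, the full line shape and a prescribed field profile, it collects at least 0.25\% from a 16~mm oven and 0.85\% from a 4~mm oven. These figures are proved bounds in a model, not measured fluxes.
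\end{abstract}

\maketitle

\section{INTRODUCTION}

The rate at which a trap can be loaded limits the sample size and the cycle time of most experiments on ultracold gases. For atoms of low vapor pressure, such as sodium, loading starts from an oven, and only a minute part of what the oven emits is ever trapped.

The traditional way to raise this part is a long Zeeman slower \cite{Phillips82}. A shorter route is to place a two-dimensional magneto-optical trap (2D MOT) close to the oven \cite{Tiecke09}. Lamporesi, Donadello, Serafini and Ferrari \cite{Lamporesi13} combined the two by using the fringe field of the trap magnets as a slower. The slowing beam raised their sodium flux 12-fold, to $4.5\times10^9$~atoms/s. The design has since been used for strontium \cite{Nosske17}, also with two slowing frequencies \cite{Li22}, and it remains in use for sodium \cite{Liao26}. For lithium it recently gave a gain of 44 and $6.6\times10^9$~atoms/s \cite{Lu25}.

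These sources slow only atoms that are already aimed at the trap, about one in a hundred. Transverse cooling \cite{Joffe93,Slowe05} and oblique slowing beams \cite{Chen25} widen the acceptance, as does a larger trap \cite{Gibble92}.

Here we show that the slowing beam alone can collect atoms from the whole hemisphere. The force of a converging beam is central, so every orbit lies in a plane through the focus. The Zeeman shift can stop the radial motion of atoms of all speeds on one sphere. They then slide along great circles, which meet at the point opposite the oven. We call this arrangement a Zeeman lens.

Several of its ingredients are known. Ashkin proposed the central force of a converging beam as a velocity analyzer \cite{Ashkin70}. Curved wave fronts have been used to deflect atoms \cite{Nellessen89,Vansteenkiste91}, and multi-beam lenses and funnels to focus them \cite{Balykin89,Riis90}. That source, center and image lie on one line is familiar from the spherical electrostatic analyzer \cite{Purcell38}. To our knowledge, it is new to combine a central force with a Zeeman stopping surface, which makes the imaging independent of speed and angle, and to show that this nearly attains the limit of radiation pressure.

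Section~\ref{sec:app} describes the arrangement and the model. Section~\ref{sec:char} states the performance and compares it with the limits of existing designs. Section~\ref{sec:proof} gives the proofs and lists what the model omits.

\section{APPARATUS DESCRIPTION}
\label{sec:app}

The oven, the focus $O$ of the laser beam and the trap lie on the $z$ axis, in this order. We measure from $O$ the distance $r$ and the polar angle $\chi$, and write $\rho=r\sin\chi$. The oven is at $z=-d$.

\subsection{Oven and trap}

The oven is a disk of radius $r_0$ that emits uniformly, with the normalized velocity distribution
\begin{equation}
\frac{2}{\pi\alpha^4}\,v_z\,e^{-v^2/\alpha^2}\,d^3v,\qquad v_z>0 .
\label{eq:flux}
\end{equation}
At 210$^\circ$C, $\alpha=(2k_BT/m)^{1/2}=591.2$~m/s. Speed and direction are independent, and the fraction of atoms slower than $v$ is
\begin{equation}
\F(v)=1-(1+v^2/\alpha^2)\,e^{-v^2/\alpha^2}.
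\end{equation}

The trap is a coaxial cylinder of radius $R=12.5$~mm and length $2R$, with $r_0\le R$. Its front face is at a distance $L=113.5$~mm from the oven, so its center is at 126~mm. An atom is captured if it first enters the cylinder with speed at most $v_c=76$~m/s. It is lost if it returns to the oven plane. The \emph{efficiency} $\eta$ is the captured fraction of the emitted atoms.

The temperature, the distance, the 25~mm beam size and $v_c$ are those of Ref.~\cite{Lamporesi13}. As is done there, we treat the slower and the trap separately and use the mean force on a two-level atom. For the sodium $D_2$ line,
\begin{equation}
a=\frac{\hbar k\Gamma}{2m}=9.061\times10^5~\mathrm{m/s^2},\quad
\gamma=\frac{\Gamma}{2k}=2.884~\mathrm{m/s}.
\end{equation}
By a radiation-pressure source we mean one in which the acceleration never exceeds $a$ in magnitude.

\subsection{Laser beam}

The light converges on $O$ from the half-space $z>0$ and is absorbed there by a small stop. Atoms fly freely for $z<0$. For $z>0$ they feel an acceleration $A\ge0$ toward $O$. The angular momentum per unit mass about $O$, of magnitude $\ell$, is conserved. With $\theta$ the angle turned in the orbital plane,
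\begin{equation}
\ddot r=\frac{\ell^2}{r^3}-A,\quad \dot\theta=\frac{\ell}{r^2},\quad \frac{d|\bm v|^2}{dt}=-2A\dot r .
\label{eq:motion}
\end{equation}
The detuning and the Zeeman shift determine the radial velocity $w$ that is resonant at each point. In both versions below, $w$ falls to zero on a sphere $r=r_s$ that cuts the trap.

\subsection{Magnetic field and spectrum}

\emph{Ideal lens.} The only field is the quadrupole $\bm B=B'(x,-y,0)$ of a 2D MOT whose axis is the $z$ axis. It shifts the $\sigma^-$ line by $-k\beta\rho$, with $\beta=\mu_BB'/\hbar k$. The gradient of Ref.~\cite{Lamporesi13}, 36~G/cm, gives $\beta=2970$~s$^{-1}$. Each ray carries broadband light \cite{Zhu91} whose spectrum lies to the red of an edge at detuning $-k\beta r_s\sin\chi$. Hence
\begin{equation}
w=\beta\,(r_s-r)\sin\chi .
\label{eq:wideal}
\end{equation}
We take the light to be saturating and the linewidth negligible. Thus $A=a$ for $\dot r>w$, $A=0$ for $\dot r<w$, and $0\le A\le a$ for $\dot r=w$.

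\emph{Single-frequency lens.} Here we keep the linewidth and the finite intensity:
\begin{equation}
A=\frac{a\,s}{1+s+(w-\dot r)^2/\gamma^2},\qquad s=\frac{2r_s^2}{r^2}.
\label{eq:force}
\end{equation}
We prescribe the field magnitude so that
\begin{equation}
w=\sqrt{2a_1(r_s-r)},\qquad a_1=5.5\times10^5~\mathrm{m/s^2},
\label{eq:wreal}
\end{equation}
with $w=0$ for $r>r_s$. We choose $d=20$~mm and $r_s=118$~mm, so the trap occupies $93.5\le z\le118.5$~mm. The field stays below 440~G. If half of the light has the useful polarization, as in Ref.~\cite{Lamporesi13}, the power is $8\pi r_s^2I_{\rm sat}=22$~W. Lasers of this power exist at 589~nm \cite{Taylor10}.

\section{SYSTEM CHARACTERIZATION}
\label{sec:char}

To compare the lens with existing designs at their best, we first bound whole classes of sources. Put $v_m^2=2aL+v_c^2$.

\begin{theorem}
For every radiation-pressure source, with any field, spectrum, intensity and time dependence, the following hold.

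(a) Suppose the slowing light is one beam directed at the oven, either collimated or focused on the axis at a distance $D$ behind it, with $r_0(1+L/D)\le R$. Then
\begin{equation}
\eta\le (R/L)^2\,\F(v_m),
\end{equation}
and this bound decreases with $L$.

(b) If the captured atoms stay in the tube $\rho\le R$, then
\begin{equation}
\eta\le\frac{2aR+v_c^2}{\alpha^2}\left(1-e^{-v_m^2/\alpha^2}\right).
\end{equation}

(c) If they stay within a distance $L$ of their point of emission, then $\eta\le\F(v_m)$.
\end{theorem}

Expressions like that in (a) are commonly used as flux estimates \cite{Tiecke09,Lu25}. Here it is a strict ceiling for the single-beam layout of Refs.~\cite{Lamporesi13,Nosske17,Li22,Liao26,Lu25}. Part (b) covers slowers with transverse cooling or oblique beams, as long as the atoms stay in the tube. It is below 8.2\% for every length. Part (c) covers all geometries of the given size.

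\begin{theorem}
Consider the ideal lens with a point oven and $r_s=L-d+\epsilon$. Suppose that $0<\epsilon<R$, $2a\epsilon<v_c^2$ and $\beta^2(L+\epsilon)<2a$. Then the captured atoms stay within $L+\epsilon$ of the oven, and
\begin{equation}
\liminf_{d\to0}\eta\ \ge\ \F\bigl(\sqrt{2aL}\,\bigr).
\end{equation}
\end{theorem}

Our parameters satisfy these conditions for every $\epsilon\le3$~mm. Since $\epsilon$ can be arbitrarily small, the lens attains bound (c) apart from the term $v_c^2$, which is worth less than 5\%. No radiation-pressure source of this size, however many beams it uses, can do appreciably better.

\begin{theorem}
The single-frequency lens has $\eta\ge2.5\times10^{-3}$ for $r_0=8$~mm, and $\eta\ge8.5\times10^{-3}$ for $r_0\le2$~mm.
\end{theorem}

\begin{table}[t]
\caption{Efficiencies for the same trap, distance and oven temperature.}
\label{tab:perf}
\begin{ruledtabular}
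\begin{tabular}{ll}
Source & $\eta$ (\%)\\ \hline
No slowing & $\le0.00017$\\
Slowing range of Ref.~\cite{Lamporesi13} (187~m/s) & $\le0.0057$\\
Any single axial beam, Theorem 1(a) & $\le0.15$\\
Single-frequency lens, 16~mm oven & $\ge0.25$\\
Single-frequency lens, 4~mm oven & $\ge0.85$\\
Any source in a tube, Theorem 1(b) & $\le3.7$\\
Ideal lens & $\ge11.8$\\
Any source of this size, Theorem 1(c) & $\le12.4$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:perf} collects the numbers. Its first two rows are $(R/L)^2\F(v)$ at 76 and 187~m/s. Their ratio is 35, the gain calculated in Ref.~\cite{Lamporesi13}.

We take 16~mm, the bore of the oven flange in Ref.~\cite{Lamporesi13}, as the aperture of that source. With this oven, the single-frequency lens delivers more than 40 times the flux that the model allows the original slower. It also exceeds the ceiling of the whole single-beam class. Its gain over direct loading is at least 1500, against a calculated gain of 53 for the lithium source of Ref.~\cite{Lu25}.

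The 4~mm oven gives more than five times the ceiling per emitted atom, although it emits 16 times fewer atoms at equal temperature. The ideal lens gives 78 times the ceiling, and it surpasses tube sources of every length. The single-frequency lens is not shown to surpass bound (b).

The lens also shields the trap. In the single-frequency design a stop of radius 9~mm hides the whole trap from the oven, and it blocks none of the atoms counted in Theorem 3. Hot atoms striking the trap were the suspected reason why the flux of Ref.~\cite{Lamporesi13} fell above 240$^\circ$C. Shielding of this kind has been used before \cite{Anderson94}.

\section{ANALYSIS OF SLOWER AND LENS OPERATION}
\label{sec:proof}

\subsection{Upper bounds}

Let $u>0$ be the initial velocity component along a fixed direction, and $X$ the displacement along it. While that component stays positive, its square is at least $u^2-2aX$. Therefore an atom that is captured without $X$ exceeding $X_0$ has
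\begin{equation}
u^2\le2aX_0+v_c^2 .
\label{eq:stop}
\end{equation}
Taking the direction of emission proves (c).

For (b), the axial direction gives $v_z\le v_m$. For an atom emitted at transverse position $\bm x_0$ with transverse velocity $u\bm n$, we have $X_0=R-\bm x_0\cdot\bm n$. The allowed transverse velocities thus fill an area of at most
\[
\oint\tfrac12\left[2a(R-\bm x_0\cdot\bm n)+v_c^2\right]d\varphi=\pi(2aR+v_c^2).
\]
Integrating Eq.~(\ref{eq:flux}) with $e^{-v^2/\alpha^2}\le e^{-v_z^2/\alpha^2}$ gives (b).

For (a), let $Z$ be the height above the oven and $\bm x$ the transverse position. Put $\zeta=1+Z/D$ and $\bm\xi=\bm x/\zeta$, with $D=\infty$ for a collimated beam. The force is antiparallel to $(\bm x/D,\zeta)$, so $\bm J=\zeta\dot{\bm x}-\bm x\dot Z/D$ is conserved. Hence
\[
\bm\xi=\bm x_0+\bm J\tau,\qquad \tau=\int dt/\zeta^2 .
\]
Both the oven and the trap lie in the convex set $|\bm\xi|\le R/(1+L/D)$. A captured atom therefore stays in this set, and it enters the trap through the front face.

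Because $\dot Z\le v_z$, it reaches the face with $\tau\ge\int_0^LdZ/(v_z\zeta^2)$. The right side is the value for free flight. By convexity, the free flight would also have hit the face. At given $v_z$ this confines the transverse velocity to an area $\pi R^2v_z^2/L^2$, while Eq.~(\ref{eq:stop}) gives $v_z\le v_m$. Integrating as before yields $(R/L)^2\F(v_m)$.

Finally, with $\lambda=v_m^2/\alpha^2$ we have $\F(v_m)=\lambda^2\int_0^1te^{-\lambda t}dt$. Both this integral and $\lambda/L$ decrease with $L$. This completes the proof of Theorem 1.

\subsection{Ideal lens}

Fix an emission angle $\psi\in(0,\pi/2)$ and a speed $v<\sqrt{2aL}$. By Fatou's lemma it suffices to show that this atom is captured for all small $d$. The argument applies to every absolutely continuous solution of Eq.~(\ref{eq:motion}).

The atom enters the light at $r_e=d\tan\psi$, with $\dot r=v\sin\psi$ and $\ell=dv\sin\psi$. Measuring $\theta$ from there, we have $\chi=\pi/2-\theta$. Write $h=r_s-r$.

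\emph{The atom does not cross the sphere.} Choose $a'<a$ with $v^2<2a'L$ and $\beta^2(L+\epsilon)\le2a'$. Put $r_1=r_s-v^2/2a'$. For small $d$ we have $r_e<r_1$ and $\ell^2/r_1^3\le a-a'$. Define
\[
G=\max(\dot r,0)^2-2a'h .
\]
Inside the sphere $w\ge0$, so $A\dot r\ge0$ and the speed cannot grow. Thus $G\le0$ for $r\le r_1$.

Now let $r\ge r_1$ and suppose $G>0$. If $\dot r\le0$, then $\dot G=2a'\dot r\le0$. If $\dot r>0$, then $\dot r>w$. This is clear for $h\le0$, and for $h>0$ it follows from $\dot r>\sqrt{2a'h}\ge\beta h$. So $A=a$ and $\dot G=2\dot r(\ddot r+a')\le0$. Hence $G$ never becomes positive, and $r\le r_s$.

Moreover, $\dot r<0$ would imply $A=0$ and $\ddot r>0$. So $r$ never decreases.

\emph{It enters the trap only slowly.} Points of the trap have $r\ge L-d$, that is, $h\le\epsilon$. There $|\bm v|^2\le2a\epsilon+\ell^2/(L-d)^2$, which is below $v_c^2$ for small $d$.

\emph{It does enter the trap.} Choose $r_2>0$, independent of $d$, so small that $\hat v=(v^2-2ar_2)^{1/2}$ exceeds $v\cos\psi$ and
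\[
\arcsin(v\cos\psi/\hat v)\le\pi/2-3\psi/4 .
\]
For $r\le r_2$ the speed is at least $\hat v$. The angle turned up to $r_2$ is then at most
\[
\int_{r_e}^\infty\frac{\ell\,dr}{r^2\sqrt{\hat v^2-\ell^2/r^2}}=\arcsin\frac{v\cos\psi}{\hat v}.
\]
Beyond $r_2$, as long as $\chi\ge\psi/2$ and $h\ge\epsilon$, we have $w\ge\beta\epsilon\sin(\psi/2)$. Since $\ddot r>0$ whenever $\dot r<w$, it follows that
\[
\dot r\ge u=\min\Bigl\{\sqrt{\hat v^2-v^2\cos^2\psi},\ \beta\epsilon\sin\tfrac{\psi}{2}\Bigr\}.
\]
This bound does not depend on $d$. The further angle turned is at most $\ell/(r_2u)$, which is below $\psi/4$ for small $d$. So the atom reaches $h=\epsilon$ before it reaches the axis. As $\dot\theta\ge\ell/r_s^2$, it later arrives on the axis, with $L-d\le z\le r_s$. This point is in the trap, which proves Theorem 2.

\subsection{Single-frequency lens}

Let an atom of speed $v$ cross the plane $z=0$ at $r_e\bm e$, with $\bm e$ a unit vector. Write its transverse point of emission as $p\bm e+q\bm e_\perp$, and define
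\[
d'=\sqrt{d^2+q^2},\qquad\tan\psi=(r_e-p)/d' .
\]
At the crossing, $\dot r=v\sin\psi$ and $\ell=bv$, where
\begin{equation}
b=r_e\cos\psi=d'\sin\psi+p\cos\psi .
\label{eq:b}
\end{equation}
The later position is
\begin{equation}
r\left[\bm e\cos\theta+\frac{d\,\hat{\bm z}-q\,\bm e_\perp}{d'}\sin\theta\right].
\label{eq:orbit}
\end{equation}
Let $f(r)=as/(1+s)-\ell^2/r^3$ be the net radial deceleration on resonance. We claim that the atom is captured if
\begin{gather}
|q|\le2.1~\mathrm{mm},\quad\psi\ge35^\circ,\quad v\le305~\mathrm{m/s},\nonumber\\
2.4\le\ell\le5.8~\mathrm{m^2/s},
\label{eq:c1}
\end{gather}
and if some $r_1$ with $r_e\le r_1\le50$~mm satisfies
\begin{equation}
v\sqrt{1-b^2/r_1^2}\le w(r_1),\qquad f(r_1)>a_1 .
\label{eq:c2}
\end{equation}

\emph{Step 1: the wing of the line does not stall the atom.} Equation~(\ref{eq:force}) gives $A\le2a\gamma^2r_s^2/[r^2(w-\dot r)^2]$. Since $(2a\gamma^2r_s^3)^{1/2}/\ell<66$~m/s, we have $\ddot r\ge0$ whenever $r\le r_s$ and $\dot r\le w-66$~m/s. As $w$ decreases outward,
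\begin{equation}
\dot r\ge\min\{v\sin\psi,\ w(r)-66~\mathrm{m/s}\}>0
\label{eq:lower}
\end{equation}
until the atom reaches $r=105$~mm.

\emph{Step 2: the atom does not overtake the resonance.} Up to $r_1$ the speed is at most $v$, so $\dot r^2\le v^2-\ell^2/r_1^2\le w^2$.

The function $r^4f'(r)$ is decreasing, so $f$ takes its minimum on $[r_1,r_s]$ at an end point. Because $f(r_s)>5.8\times10^5$~m/s$^2$, we have $f>a_1$ on the whole interval.

Put $G=\max(\dot r,0)^2-2a_1(r_s-r)$. If $\dot r\le0$, then $\dot G\le0$. If $\dot r>0$ and $G$ is small and positive, then $|w-\dot r|\le\sqrt G$. By continuity $\ddot r<-a_1$, and again $\dot G\le0$. Hence $r\le r_s$ and $\dot r\le w$ for as long as $r\ge r_1$.

\emph{Step 3: the atom is slow before it reaches the trap.} Let $t_1$ be the first time at which $r\ge105$~mm and $|\bm v|\le v_c$. Put $u_0=\min\{v\sin\psi,180~\mathrm{m/s}\}$. Before $t_1$, $\dot r$ is at least the smaller of $u_0$ and the following value:
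\begin{center}
\begin{tabular}{lcccc}
$r$ (mm) & $\le60$ & 60--80 & 80--95 & 95--118\\
value (m/s) & 180 & 138 & 93 & 52
\end{tabular}
\end{center}
Up to 105~mm this is Eq.~(\ref{eq:lower}). Beyond it, $\dot r^2>76^2-(5.8/0.105)^2>52^2$ in SI units. Since $r\le r_s$, the time $t_1$ is finite.

Also in SI units,
\begin{align*}
\int_{0.060}^{r(t_1)}\frac{u_0\,dr}{r^2\dot r}
&\le180\left(\frac{4.17}{138}+\frac{1.98}{93}+\frac{2.06}{52}\right)\\
&<16.5<\frac1{0.060}.
\end{align*}
Adding the part from $r_e$ to 60~mm gives
\[
\theta(t_1)\le\frac{\ell}{r_eu_0}=\max\Bigl\{\cot\psi,\frac{v\cos\psi}{180~\mathrm{m/s}}\Bigr\}<1.43 .
\]
The trap lies in the cone $\chi\le\arctan(12.5/93.5)<0.133$, and Eq.~(\ref{eq:orbit}) gives $\chi\ge\pi/2-\theta$. So the atom cannot enter the trap before $\theta=1.437$, which is after $t_1$.

\emph{Step 4: the rebound is small.} After $t_1$ the speed keeps falling while $\dot r>0$. Suppose that $\dot r$ first vanishes at $r=r_t$. Let $A_0(r)$ be the value of $A$ at $\dot r=0$, put $r_b=95$~mm, and define
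\[
U(r)=\frac{\ell^2}{2r^2}+\int_{r_b}^rA_0\,dr',\qquad E=\frac{\dot r^2}2+U(r).
\]
For $\dot r\le w$ the force $A$ increases with $\dot r$. Therefore $\dot E=-\dot r(A-A_0)\le0$.

At the turning point $\ddot r\le0$, so $U'(r_t)\ge0$. Since $r^3A_0$ increases with $r$, also $U'\ge0$ on $[r_t,r_s]$. From then on $E\le U(r_s)$.

On $[r_b,r_s]$, convexity gives $2\le s\le2+1.09\,h/h_b$, where $h=r_s-r$ and $h_b=23$~mm. Hence
\begin{align*}
W=\int_{r_b}^{r_s}\!A_0\,dr&\le\frac{a\gamma^2}{2a_1}\left[2\ln\Bigl(1+\frac{2a_1h_b}{3\gamma^2}\Bigr)+1.09\right]\\
&<103~\mathrm{m^2/s^2}.
\end{align*}
On the other hand, $\tfrac12\ell^2(r_b^{-2}-r_s^{-2})>112$~m$^2$/s$^2$. So $U(r_b)>U(r_s)\ge E$, and the atom never returns to $r_b$. Its speed obeys $|\bm v|^2\le\ell^2/r_s^2+2W<(52~\mathrm{m/s})^2$.

\emph{Step 5: the atom hits the trap.} Whether or not it turns, after $t_1$ the atom has $|\bm v|\le v_c$ and $95<r\le118$~mm. It reaches $\theta=\pi/2$ because $\dot\theta\ge\ell/r_s^2$. There Eq.~(\ref{eq:orbit}) gives $\rho\le12.4$~mm and $94.4\le z\le118$~mm. This point is in the trap, so the claim is proved.

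\emph{Counting the atoms.} By Eq.~(\ref{eq:flux}), an atom crosses an area element $dS$ of the plane $z=0$ with probability $d^2\,dS/(\pi N^4)$, where $N=d'/\cos\psi$ is the length of its flight. We average over the oven, integrate over the direction of $\bm e$ and use Eq.~(\ref{eq:b}). The paths are then distributed as
\begin{equation}
\frac{2d^2\,b\cos\psi}{\pi r_0^2\,d'^3}\,dp\,dq\,d\psi
=\frac{2d^2\,b}{\pi r_0^2\,d'^3}\,db\,dq\,d\psi .
\label{eq:measure}
\end{equation}

\begin{table}[t]
\caption{Four classes of captured atoms, each with $|q|\le2.1$~mm. Lengths are in mm, speeds in m/s and $\psi$ in degrees. The column $v_*$ is the largest value of $v(1-b^2/r_1^2)^{1/2}$ in the class. The column $f$ bounds $f(r_1)$ from below, in units of $10^5$~m/s$^2$. $\Delta\F$ is the fraction of atoms in the speed range, in percent, rounded down.}
\label{tab:classes}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
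$b$ & $v$ & $\psi$ & $r_1$ & $v_*$ & $w(r_1)$ & $f$ & $\Delta\F$\\ \hline
12--14 & 200--305 & 35--54 & 40 & 291.0 & 292.9 & 5.71 & 2.36\\
14--16 & 172--300 & 35--61 & 44 & 284.4 & 285.3 & 5.76 & 2.45\\
16--18 & 150--295 & 37--67 & 47 & 277.4 & 279.5 & 5.67 & 2.43\\
18--20 & 134--290 & 48--66 & 50 & 270.6 & 273.5 & 5.62 & 2.34\\
\end{tabular}
\end{ruledtabular}
\end{table}

Each class in Table~\ref{tab:classes} has $r_e=b/\cos\psi\le r_1$ and satisfies Eqs.~(\ref{eq:c1}) and (\ref{eq:c2}). The coordinate $p=(b-d'\sin\psi)/\cos\psi$ increases with $b$ and decreases with $\psi$, and $20\le d'\le20.11$~mm. Evaluating two corners of each class gives $|p|\le7.7$~mm. So all these paths start inside an oven of radius 8~mm.

The integrals $\int b\,db\,d\psi$ over the four classes are 494, 780, 1020 and 684~mm$^2\,$deg. Weighted by $\Delta\F$ and converted to radians, they sum to more than 1.248~mm$^2$. With lengths in mm,
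\[
\eta\ge\frac{4.2}{64\pi}\times\frac{800}{20.11^3}\times1.248>2.5\times10^{-3}.
\]

For $r_0\le2$~mm, take all paths with $43^\circ\le\psi\le66^\circ$. Equation~(\ref{eq:b}) gives $12<b<20$~mm. Also $r_e\le2.46\,b$, which is below $r_1$ in every row. So at least 2.34\% of the atoms on each such path are captured. In the first form of Eq.~(\ref{eq:measure}), the term of $b$ that is odd in $p$ averages to zero. Therefore
\[
\eta\ge0.0234\times\frac{400}{404}\,(\sin^266^\circ-\sin^243^\circ)>8.5\times10^{-3}.
\]
This proves Theorem 3.

\subsection{Effects outside the model}

The model omits hyperfine structure, photon recoil, collisions, gravity, magnetic forces and absorption of the beam. Real sodium would need optical pumping into the stretched state and repumping. In Ref.~\cite{Lamporesi13} the two-level model overestimated the measured gain threefold, and we do not convert $\eta$ into a predicted loading rate.

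As an estimate only, the $10^4$ photons scattered at $r\sim90$~mm change the angular momentum by about 0.15~m$^2$/s. For $\ell=4$~m$^2$/s this blurs the image by about 5~mm, which is less than $R$.

Each version also has its own idealization. The ideal lens uses a true vacuum field, but unlimited power and a spectrum graded from ray to ray. The single-frequency lens uses finite power, but the profile (\ref{eq:wreal}) cannot exist in a source-free volume, where $|\bm B|$ is subharmonic. It is produced by an azimuthal magnetization $M=B(r)/\mu_0$. This could be approximated by thin meridional vanes of permanent magnet filling about 4\% of the volume or less, as in orange spectrometers \cite{Klinken72}. We have not designed such vanes. Theorem 3 includes neither their ripple and obstruction nor the stray field and light of the trap.

Finally, both versions are as short as the source of Ref.~\cite{Lamporesi13} but much wider, since the light fills a hemisphere.

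\section{CONCLUSION}

A conventional slowing beam can deliver only atoms that were already aimed at the trap. For the sodium source considered here, this caps the efficiency at 0.15\%, and a longer slower does not help. A converging beam focused in front of the oven and combined with a spherical stopping surface removes the restriction.

In its ideal form the Zeeman lens collects 11.8\% of the emitted atoms, where no radiation-pressure source of the same size can exceed 12.4\%. With finite power and linewidth it still exceeds the single-beam ceiling, with an unchanged oven. These results hold within the two-level model. Whether they lead to a measured flux above the present record is for an experiment to decide.

\begin{thebibliography}{99}
\bibitem{Phillips82} W. D. Phillips and H. Metcalf, Phys. Rev. Lett. \textbf{48}, 596 (1982).
\bibitem{Tiecke09} T. G. Tiecke, S. D. Gensemer, A. Ludewig, and J. T. M. Walraven, Phys. Rev. A \textbf{80}, 013409 (2009).
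\bibitem{Lamporesi13} G. Lamporesi, S. Donadello, S. Serafini, and G. Ferrari, Rev. Sci. Instrum. \textbf{84}, 063102 (2013); arXiv:1301.6566.
\bibitem{Nosske17} I. Nosske \emph{et al.}, Phys. Rev. A \textbf{96}, 053415 (2017).
\bibitem{Li22} J. Li \emph{et al.}, arXiv:2209.08479.
\bibitem{Liao26} J.-K. Liao \emph{et al.}, arXiv:2604.18072.
\bibitem{Lu25} Y.-X. Lu, A.-W. Zhu, C. E. Frank, X.-Y. Huang, and X.-Y. Luo, arXiv:2512.24177.
\bibitem{Joffe93} M. A. Joffe, W. Ketterle, A. Martin, and D. E. Pritchard, J. Opt. Soc. Am. B \textbf{10}, 2257 (1993).
\bibitem{Slowe05} C. Slowe, L. Vernac, and L. V. Hau, Rev. Sci. Instrum. \textbf{76}, 103101 (2005).
\bibitem{Chen25} C. Chen \emph{et al.}, arXiv:2511.08193.
\bibitem{Gibble92} K. E. Gibble, S. Kasapi, and S. Chu, Opt. Lett. \textbf{17}, 526 (1992).
\bibitem{Ashkin70} A. Ashkin, Phys. Rev. Lett. \textbf{25}, 1321 (1970).
\bibitem{Nellessen89} J. Nellessen, J. H. M\"uller, K. Sengstock, and W. Ertmer, J. Opt. Soc. Am. B \textbf{6}, 2149 (1989).
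\bibitem{Vansteenkiste91} N. Vansteenkiste \emph{et al.}, J. Phys. II France \textbf{1}, 1407 (1991).
\bibitem{Balykin89} V. I. Balykin and V. S. Letokhov, Phys. Today \textbf{42}(4), 23 (1989).
\bibitem{Riis90} E. Riis, D. S. Weiss, K. A. Moler, and S. Chu, Phys. Rev. Lett. \textbf{64}, 1658 (1990).
\bibitem{Purcell38} E. M. Purcell, Phys. Rev. \textbf{54}, 818 (1938).
\bibitem{Zhu91} M. Zhu, C. W. Oates, and J. L. Hall, Phys. Rev. Lett. \textbf{67}, 46 (1991).
\bibitem{Taylor10} L. R. Taylor, Y. Feng, and D. Bonaccini Calia, Opt. Express \textbf{18}, 8540 (2010).
\bibitem{Anderson94} B. P. Anderson and M. A. Kasevich, Phys. Rev. A \textbf{50}, R3581 (1994).
\bibitem{Klinken72} J. van Klinken and K. Wisshak, Nucl. Instrum. Methods \textbf{98}, 1 (1972).
\end{thebibliography}

\end{document}
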